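\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\renewcommand{\a}{\mathbf a}
\renewcommand{\v}{\mathbf v}
\renewcommand{\r}{\mathbf r}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathbf g}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\0}{\mathbf 0}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Positive universal geometric coefficients}
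\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an exchange matrix $B$ has positive universal geometric coefficients over $\ZZ$ if and only if $|b_{ij}b_{ji}|\le4$ throughout the mutation class of $B$.
Consequently, a universal geometric cluster algebra over $\ZZ$ exists for every exchange matrix of finite mutation type, and Reading's Null Tangle Property holds for every connected marked surface with nonzero exchange matrix.
The construction is an induction on rank that uses tropical $F$-polynomials to isolate the coefficient of each basis vector.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines which exchange matrices have positive universal geometric coefficients over the integers.
Universal geometric coefficients were introduced by Reading \cite{R1}, who translated their construction into the following terms.
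Let $B$ be an $n\times n$ exchange matrix, let $R$ be $\ZZ$ or a subfield of $\RR$, and place vectors $\a_i\in R^n$ under $B$ as coefficient rows.
A finite formal sum $\sum c_i\a_i$ is a \newword{$B$-coherent linear relation} if, after every sequence of mutations, the resulting rows $\a_i'$ satisfy $\sum c_i\a_i'=\0$ and $\sum c_i\min(\a_i',\0)=\0$.
An \newword{$R$-basis} for $B$ is a set of vectors in terms of which every vector of $R^n$ has a unique $B$-coherent expansion.
The basis is \newword{positive} if these expansions have nonnegative coefficients.
An extended exchange matrix defines a universal geometric cluster algebra over $R$ exactly when its coefficient rows are an $R$-basis \cite[Theorem~4.4]{R1}.

Reading proved by Zorn's Lemma that an $R$-basis exists when $R$ is a field.
Over $\ZZ$, which is the setting of the usual cluster algebras of geometric type, existence has been known only for particular families.
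Rank $2$ and finite type are treated in \cite{R1}, and Reading and Stella \cite{RS} recently settled affine type.
The known marked surfaces are those of polynomial growth \cite{R2}, the once-punctured torus \cite{R3}, the four-punctured sphere \cite{BMRV}, and the ``dread torus'' \cite{Cop}.
Certain orbifolds are treated in \cite{Viel}.
Except in wild rank $2$, these bases are positive.

Call $B$ \newword{tame} if every matrix $[b'_{ij}]$ in its mutation class has $|b'_{ij}b'_{ji}|\le4$ for all $i$ and $j$.
A tame matrix has a finite mutation class, and the converse holds for irreducible matrices of rank at least $3$ \cite{FST2}.
Our main result is the following.

\begin{theorem}\label{main}
For an exchange matrix $B$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $B$ has a positive $\ZZ$-basis.
\item $B$ has a positive $\QQ$-basis.
\item $B$ is tame.
\end{enumerate}
\end{theorem}

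The basis is described in Section~\ref{mult sec}.
Bases for the irreducible blocks of $B$ combine to a basis for $B$, and every matrix of rank $2$ has a $\ZZ$-basis \cite[Proposition~4.14, Theorem~9.1]{R1}.
Thus the theorem has the following consequence.

\begin{cor}
A universal geometric cluster algebra over $\ZZ$ exists for every exchange matrix of finite mutation type.
\end{cor}

The theorem also settles the question, left open in \cite{R2}, of which surfaces have the Null Tangle Property.
This property says that a nontrivial weighted collection of allowable curves cannot have total shear coordinates zero in every triangulation.
It fails for trivial reasons when the exchange matrix is zero \cite{R4}.

\begin{cor}\label{NTP}
For every marked surface, the shear coordinates of the allowable curves are a positive $\ZZ$-basis.
Every connected marked surface with nonzero exchange matrix has the Null Tangle Property.
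\end{cor}

Our main tool is a pairing on $\RR^n$.
On $\g$-vectors, it is the partial $F$-invariant of Cao, Fujita, and Murakami \cite{CFM}, which refines the $F$-invariant of \cite{Cao} and is closely related to the $E$-invariant of \cite{DWZ}.
They prove a mutation rule for this invariant and deduce the separation conjecture \cite[Conjecture~8.21]{R1}.
We take the rule as a definition for arbitrary vectors.
The pairing lets us isolate a $\g$-vector by a limit of seeds, where \cite[Lemma~10.8]{R1} uses a single seed.
It also lets us lift the remaining basis vectors from principal submatrices.
After that, at most one basis vector of an irreducible tame matrix is missing.
We check this last statement using the classification of Felikson, Shapiro, and Tumarkin \cite{FST1,FST2,FST3} and density theorems of Yurikusa \cite{Y1,Y2,Y3}.

We do not decide whether every exchange matrix has a $\ZZ$-basis.
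Theorem~\ref{main} shows only that, outside the tame case, such a basis cannot be positive.

Throughout, $[a]_+=\max(a,0)$, the norm is the $\ell^1$-norm, $O=(\RR_{\ge0})^n$, and $d_1,\ldots,d_n$ are positive integers with $d_ib_{ij}=-d_jb_{ji}$.
A function is \newword{sublinear} if it is convex and commutes with positive scaling.
Other terminology follows \cite{R1}.

\section{Compatibility and tropical $F$-polynomials}\label{pair sec}

In this section, we define a pairing that measures the failure of two vectors to lie in a common $B$-cone.

Attach $B$ to a vertex $t_0$ of the $n$-regular tree.
The path from $t_0$ to a vertex $t$ determines a matrix $B_t$ and a mutation map $\eta_t$, and we write $\a^t=\eta_t(\a)$.
\newword{Working at $t$} means replacing $B$ by $B_t$ and each $\a$ by $\a^t$.
The \newword{antipodal symmetry} is the identity $\eta_t^{-B}(-\a)=-\eta_t^B(\a)$.

\begin{definition}[\emph{Compatible vectors}]
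Vectors $\a$ and $\w$ are \newword{compatible} if $a_j^tw_j^t\ge0$ for all $t$ and $j$.
A set is pairwise compatible if and only if it lies in a $B$-cone.
In that case every $\eta_t$ is linear on the set, and every linear relation on the set is $B$-coherent \cite[Propositions~5.3, 5.9, 5.30]{R1}.
The vectors appearing in an expansion in a positive basis are pairwise compatible \cite[Proposition~6.7]{R1}.
\end{definition}

\begin{definition}[\emph{Chambers and density}]
The \newword{chambers} are the cones $\eta_t^{-1}(O)$, and the \newword{$\g$-vectors} are the vectors $\eta_t^{-1}(\e_k)$.
Replacing $O$ and $\e_k$ by $-O$ and $-\e_k$ defines \newword{negative chambers} and \newword{negative $\g$-vectors}.
Write $\G$ for the union of the chambers.
We call $B$ \newword{dense} if $\G$ is dense in $\RR^n$.
\end{definition}

Sign-coherence holds for all $B$ \cite{GHKK}.
Thus by \cite[Theorem~8.7, Proposition~8.13]{R1}, these are the $\g$-vectors of the cluster variables for $B^T$, and the chambers are the full-dimensional $B$-cones transitively adjacent to $O$.
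The negative chambers are those transitively adjacent to $-O$.
In particular, if $-O$ is a chamber, then chambers and negative chambers coincide.
This happens when $B$ is dense, because then some chamber meets the interior of $-O$.
It follows that $-B$ is dense whenever $B$ is.

\begin{definition}[\emph{The pairing}]
To a step from a vertex $s$ along the edge labeled $j$, assign the number
\begin{equation}\label{step}
d_j^{-1}\bigl([a^s_j]_+[-w^s_j]_+-[-a^s_j]_+[w^s_j]_+\bigr).
\end{equation}
Reversing the step negates this number.
Let $\omega_t(\a,\w)$ be the sum of \eqref{step} along the path from $t_0$ to $t$, and define
\[e(\a,\w)=-\inf_t\omega_t(\a,\w)\in[0,\infty],\qquad E(\a,\w)=e(\a,\w)+e(\w,\a).\]
\end{definition}

The following properties are immediate.
\begin{itemize}
\item Each $\omega_t$ is continuous, antisymmetric, and linear in each variable on each $B$-cone.
Thus $e$ is lower semicontinuous and $e(\a,\a)=0$.
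\item Working at $t$ replaces $e$ by $e_t=e+\omega_t$ and leaves $E$ unchanged.
\item $E(\a,\w)=0$ if and only if $\a$ and $\w$ are compatible.
\item $e^{-B}(-\w,-\a)=e^B(\a,\w)$.
\end{itemize}

Let $F_{i;t}^s$ be the $F$-polynomial of the $i$th cluster variable at $t$, for the initial matrix $B_s^T$ at $s$.
We omit the superscript when $s=t_0$.
It has nonnegative coefficients and constant term $1$ \cite{GHKK}.
Write $F[\w]\ge0$ for the value of such a polynomial in the semifield $(\RR,\max,+)$ at $y_j=w_j/d_j$.
This substitution turns $Y$-seed mutation for $B^T$ into the mutation maps for $B$.
We quote two formulas.
\begin{enumerate}[(F1)]
\item Suppose $s$ and $s'$ are joined by an edge labeled $j$, and let $g$ be the $j$th entry, at $s$, of the $\g$-vector $\eta_t^{-1}(\e_i)$.
If $y'$ is the mutation of $y$ in direction $j$, then
\[(1+y_j)^{-[-g]_+}F^s_{i;t}(y)=(1+y_j')^{-[g]_+}F^{s'}_{i;t}(y').\]
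See \cite[Section~6]{FZ} and \cite{FG}.
\item For fixed $t$, the vector $\w^t$ is a linear function of $\w$ and of the numbers $F_{1;t}[\w],\ldots,F_{n;t}[\w]$.
This is \cite[Proposition~3.13]{FZ} in $(\RR,\max,+)$.
\end{enumerate}

\begin{proposition}\label{F}
If $\a^t\in O$, then for all $\w$,
\[e(\a,\w)=-\omega_t(\a,\w)=\sum_ia_i^tF_{i;t}[\w].\]
In particular, $e(\a,\cdot)$ is a maximum of finitely many linear functions.
Similarly, if $\w^t\in-O$, then $e(\cdot,\w)=-\omega_t(\cdot,\w)$ is a maximum of finitely many linear functions.
\end{proposition}

\begin{proof}
Put $\Phi_s=\sum_ia_i^tF^s_{i;t}[\w^s]$.
The generators of a chamber are pairwise compatible, so (F1) says that $\Phi_{s'}-\Phi_s$ equals \eqref{step}.
Thus $\Phi_s=\Phi_{t_0}+\omega_s(\a,\w)$.
Since $\Phi_s\ge0$ for all $s$ and $\Phi_t=0$, the first assertion follows.
The second follows by the antipodal symmetry.
\end{proof}

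\section{Dense exchange matrices}\label{dense sec}

We first show that, for dense $B$, the infimum defining $e(\a,\r)$ is approached along vertices that do not depend on $\a$.
We then apply this fact to submatrices.

\begin{proposition}\label{dense}
If $B$ is dense, then $e$ is finite, continuous, and sublinear in each variable.
Moreover, for each $\r\in\RR^n$ there are vertices $t_1,t_2,\ldots$ such that $\omega_{t_m}(\a,\r)\to-e(\a,\r)$ for every $\a\in\RR^n$.
\end{proposition}

\begin{proof}
Since $-O$ is a chamber, Proposition~\ref{F} shows that $e(\a,\cdot)$ and $e(\cdot,\a)$ are finite and sublinear for $\a\in\G$.
Expanding one argument in the vectors $\pm\e_j\in\G$, we find a constant $c$ such that
\begin{equation}\label{bound}
e(\a,\w)\le c\|\a\|\|\w\|\qquad\text{whenever }\a\in\G\text{ or }\w\in\G.
\end{equation}
(So far we have used only that $-O$ is a chamber.)
By sublinearity, $e$ is Lipschitz on bounded subsets of $\G\times\G$.
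Its restriction to $\G\times\G$ therefore extends to a continuous function $\tilde e\ge0$ on $\RR^n\times\RR^n$.
This function is sublinear in each variable, vanishes on the diagonal, and agrees with $e$ when either argument is in $\G$.
The same construction at $t$ gives $\tilde e_t=\tilde e+\omega_t\ge0$, so $\tilde e\ge e$.

Fix $\r$, and choose $\p\in O$ such that $\q=\r+\p$ is in the interior of a chamber $\eta_t^{-1}(O)$.
By density, $\p$ can be arbitrarily small.
Proposition~\ref{F} gives $e(\p,\cdot)=0$ and $e(\cdot,-\p)=0$.
The convex cone $K=\{\w:e(\q,\w)=0\}$ thus contains $\q$ and $-\p$.
It also contains $\r$, because $e(\q,\r)\le\tilde e(\r,\r)+e(\p,\r)=0$.
All entries of $\q^t$ are positive, so every $F_{i;t}[\cdot]$ vanishes on $K$.
By (F2), $\eta_t$ is linear on $K$, and hence $\r^t=\q^t+(-\p)^t$.
Now sublinearity at $t$ and the identity $e_t(\q,\cdot)=0$ give, for every $\a$,
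\[0\le\tilde e_t(\r,\a)\le e_t(-\p,\a)\le E(-\p,\a)=e(-\p,\a)\le c\|\p\|\|\a\|.\]
Letting $\p\to\0$, we obtain vertices $t_m$ with $\omega_{t_m}(\r,\a)\to-\tilde e(\r,\a)$ for all $\a$.
Thus $\tilde e=e$.
Applying this conclusion to $-B$ and $-\r$ gives the last assertion.
\end{proof}

For $I\subseteq\{1,\ldots,n\}$, a bar denotes restriction to the indices in $I$.
Thus $\bar B$ is a principal submatrix, with its own $\bar\G$, $\bar\omega$, $\bar e$, and $\bar E$.
An \newword{$I$-vertex} is a vertex reached from $t_0$ by edges labeled in $I$.
For $k\notin I$, put $\r=(b_{kj}:j\in I)$.
Under mutations in $I$, this row transforms like a coefficient row for $\bar B$.
Mutation at $j\in I$ adds $[a_j]_+[b_{jk}]_+-[-a_j]_+[-b_{jk}]_+$ to $a_k$, and $b_{jk}=-d_kr_j/d_j$.
Thus for every $I$-vertex $t$,
\begin{equation}\label{restrict}
\omega_t(\a,\w)=\bar\omega_t(\bar\a,\bar\w)\qquad\text{and}\qquad a_k^t=a_k+d_k\,\bar\omega_t(\bar\a,\r).
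\end{equation}

Until Section~\ref{wild sec}, $I$ is the complement of a single index $k$.
Taking the infimum over $I$-vertices, define
\[h(\a)=\inf_ta_k^t=a_k-d_k\,\bar e(\bar\a,\r).\]

\begin{proposition}\label{star}
Suppose $\bar B$ is dense.
\begin{enumerate}[\rm(1)]
\item The function $h$ is continuous and is a pointwise limit of functions $\a\mapsto a_k^{t}$.
If $\bar\a$ and $\bar\w$ are compatible, then $h(\a+\w)=h(\a)+h(\w)$.
\item If $h(\a)\ge0$, then $\a$ is in the closure of $\G$, and $e(\a,\w)=\bar e(\bar\a,\bar\w)$ for all $\w$.
\item If $h(\a)\ge0$, $h(\w)\ge0$, and $\bar\a$ is compatible with $\bar\w$, then $\a$ is compatible with $\w$.
Also, $\a$ is compatible with $\e_k$ if and only if $h(\a)\ge0$.
\item If $a_k^t=0$ for every $I$-vertex $t$, and $\bar\a$ is compatible with $\bar\w$, then $\a$ is compatible with $\w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) follows from Proposition~\ref{dense} and \eqref{restrict}, since each $\bar\omega_t(\cdot,\r)$ is linear on $\bar B$-cones.

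For (2), the inequality $e(\a,\w)\ge\bar e(\bar\a,\bar\w)$ always holds.
If $\bar\a\in\bar\G$, choose an $I$-vertex $t$ with $\bar\a^t\ge\0$.
Then $\a^t\in O$, and equality follows from Proposition~\ref{F} and \eqref{restrict}.
In general, $\a$ is a limit of such vectors having the same value of $h$.
The inequality $e(\a,\w)\le\bar e(\bar\a,\bar\w)$ passes to the limit, because $e$ is lower semicontinuous and $\bar e$ is continuous.

Under the hypotheses of (3), assertion (2) gives $E(\a,\w)=\bar E(\bar\a,\bar\w)=0$.
Mutations in $I$ fix $\e_k$, so the statement about $\e_k$ follows.
Under the hypotheses of (4), we may apply (2) both to $(B,\a)$ and to $(-B,-\a)$.
This gives $e(\a,\w)=\bar e(\bar\a,\bar\w)$ and $e(\w,\a)=\bar e(\bar\w,\bar\a)$, so again $E(\a,\w)=0$.
\end{proof}

Now suppose that deleting any one index from any $B_t$ leaves a dense matrix.
Let $U$ be the set of vectors $\a$ such that $h(\a)>0$ for some choice of working vertex and of $k$.
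By Proposition~\ref{star}, $U$ is open and contained in the closure $\overline\G$.
Put $Z=\overline\G\setminus U$.

\begin{lemma}\label{Z}
\begin{enumerate}[\rm(1)]
\item Each $\a\in Z$ is a limit of vectors $\a^{(m)}=\sum_j\alpha_j^{(m)}\g_j^{(m)}$, where $\g^{(m)}_1,\ldots,\g^{(m)}_n$ are the $\g$-vectors of a chamber, $\alpha_j^{(m)}\ge0$, and $\sum_j\alpha_j^{(m)}\to0$.
\item If a closed set $V$ contains $Z$, then every component of $\RR^n\setminus V$ that meets $\G$ is contained in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $\a^{(m)}\in\G$ converging to $\a$.
Suppose $\alpha_j^{(m)}\ge\varepsilon>0$ for infinitely many $m$.
Compatibility gives $\varepsilon\|\g_j^{(m)}\|\le\|\a^{(m)}\|$ for these $m$, so we may assume that $\g_j^{(m)}$ is constant.
Work at a vertex where it is $\e_k$.
Then $\a^{(m)}-\varepsilon\e_k$ is compatible with $\e_k$, so $h(\a^{(m)})\ge\varepsilon$.
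By continuity $\a\in U$, a contradiction.
This proves (1).
For (2), the set $U\setminus V=\overline\G\setminus V$ is both open and closed in $\RR^n\setminus V$.
\end{proof}

\section{Multiplicity functions}\label{mult sec}

In this section, we construct all but at most one of the basis vectors and set up the induction.

\begin{definition}[\emph{Summands and multiplicity functions}]
For $\v,\a\in\ZZ^n$, call $\v$ a \newword{summand} of $\a$ if $\a-\v$ is compatible with $\v$.
In that case $\|\a\|=\|\v\|+\|\a-\v\|$.
A \newword{multiplicity function} for $\v$ is a function $m_\v:\ZZ^n\to\ZZ_{\ge0}$ with the following properties.
\begin{enumerate}[(M1)]
\item $\sum c_im_\v(\a_i)=0$ for every $B$-coherent linear relation $\sum c_i\a_i$ over $\ZZ$.
\item $m_\v(\v)=1$.
\item If $m_\v(\a)>0$, then $\v$ is a summand of $\a$.
\end{enumerate}
The converse of (M3) follows from (M1) and (M2).
\end{definition}

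\begin{lemma}\label{dual}
If distinct vectors $\v$ and $\v'$ have multiplicity functions, then $m_\v(\v')=0$.
\end{lemma}

\begin{proof}
Otherwise $\v$ is a summand of $\v'$, and both $\v$ and $\v'-\v$ are shorter than $\v'$.
Since $m_{\v'}(\v)+m_{\v'}(\v'-\v)=1$, one of them has $\v'$ as a summand.
This is impossible.
\end{proof}

\begin{definition}[\emph{Hypothesis \textup{(H)}, the set $\cS$, and residual vectors}]
We say that $B$ satisfies \newword{Hypothesis (H)} if $B$ is tame and every proper principal submatrix of every $B_t$ is dense and has a positive $\ZZ$-basis.
In that case, let $\cS$ be the set of vectors that, at some vertex and for some index $k$, have one of the following forms:
\begin{enumerate}[(a)]
\item $\e_k$ or $-\e_k$;
\item $(\bar\v,0)$, where $\bar\v$ belongs to the positive $\ZZ$-basis for $\bar B$ and is not a $\g$-vector for $\bar B$.
\end{enumerate}
An integer vector is \newword{residual} if it has no summand in $\cS$.
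\end{definition}

\begin{proposition}\label{mult}
Under Hypothesis \textup{(H)}, every vector in $\cS$ has a multiplicity function.
\end{proposition}

\begin{proof}
For $\e_k$, take $[h]_+$, which is integer-valued on $\ZZ^n$.
Each function $\a\mapsto[a_k^t]_+$ satisfies (M1), so $[h]_+$ does too, by Proposition~\ref{star}(1).
Property (M2) is clear.
Since $h(\a-\e_k)=h(\a)-1$, property (M3) follows from Proposition~\ref{star}(3).
The antipodal symmetry handles $-\e_k$.

Now let $\v=(\bar\v,0)$ be as in (b).
A member of a positive $\ZZ$-basis has no nonzero summand but itself, by the uniqueness of expansions.
Thus no $\g$-vector is a summand of $\bar\v$.
By the previous paragraph applied to $\bar B$, the vector $\bar\v$ lies in the set $Z$ for $\bar B$.

If $\bar\g$ is a $\g$-vector for $\bar B$, then $\bar E(\bar\g,\r)$ can be computed at an $I$-vertex $t$ where $\bar\g=\e_j$.
There it depends only on $B_t$ and $j$.
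Since $B$ has a finite mutation class, these numbers are bounded.
The function $\bar E(\cdot,\r)$ is continuous and sublinear, so Lemma~\ref{Z}(1) gives $\bar E(\bar\v,\r)=0$.
By \eqref{restrict}, $v_k^t=0$ for every $I$-vertex $t$.

Let $m_\v(\a)$ be the coefficient of $\bar\v$ in the expansion of $\bar\a$.
A $B$-coherent relation restricts to a $\bar B$-coherent relation, so (M1) holds, and (M2) is clear.
If $m_\v(\a)>0$, then $\bar\a-\bar\v$ is compatible with $\bar\v$.
Proposition~\ref{star}(4) gives (M3).
\end{proof}

\begin{proposition}\label{reduce}
Suppose $B$ satisfies Hypothesis \textup{(H)} and all residual vectors lie on one ray.
Then $\cS$, together with the shortest nonzero residual vector if there is one, is a positive $\ZZ$-basis for $B$.
\end{proposition}

\begin{proof}
Subtracting a summand in $\cS$ decreases the norm.
Thus every integer vector is a $B$-coherent sum of vectors in $\cS$ and a residual vector.
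Multiplicity functions commute with positive scaling, so the residual vectors are the nonnegative multiples of a single one.
This gives nonnegative expansions.

Given a $B$-coherent relation on the proposed basis, apply $m_\v$.
By Lemma~\ref{dual}, the coefficient of each $\v\in\cS$ is zero.
At most one nonzero vector remains, so its coefficient is zero too.
\end{proof}

\begin{lemma}\label{not residual}
Under Hypothesis \textup{(H)}, a nonzero integer vector that is compatible with a $\g$-vector or a negative $\g$-vector is not residual.
\end{lemma}

\begin{proof}
By the antipodal symmetry, we may assume that $\a$ is compatible with $\e_k$, so that $h(\a)\ge0$.
If $h(\a)>0$, then $\e_k$ is a summand.
Otherwise $\bar\a\ne\0$, and we choose a basis vector $\bar\v$ that appears in the expansion of $\bar\a$.
If $\bar\v$ is not a $\g$-vector, then $(\bar\v,0)$ is a summand of $\a$.
If it is, work at an $I$-vertex where $\bar\v=\e_j$.
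We have $h(\e_j)=0$, because $\e_j$ is compatible with $\e_k$.
Proposition~\ref{star}(1) gives $h(\a-\e_j)=0$, and Proposition~\ref{star}(3) shows that $\e_j$ is a summand of $\a$.
\end{proof}

By homogeneity, $\v\in\cS$ is a summand of an integer vector $\a$ if and only if $\a-\varepsilon\v$ is compatible with $\v$ for some rational $\varepsilon>0$.
A rescaling $B\mapsto\Sigma^{-1}B\Sigma$ preserves compatibility, chambers, and positive $\QQ$-bases \cite[Proposition~7.8]{R1}.
It therefore preserves density, and it preserves the rays of residual vectors when both matrices satisfy Hypothesis (H).

We recall the classification \cite{FST1,FST2,FST3}.
Up to mutation, reindexing, and rescaling, an irreducible tame matrix is of finite or affine type, or has rank at least $3$ and is one of the following:
\begin{itemize}
\item the matrix of a triangulated surface or orbifold;
\item of elliptic type $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, $G_2^{(*,+)}$, $G_2^{(*,*)}$, $F_4^{(*,+)}$, or $F_4^{(*,*)}$;
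\item of type $X_6$ or $X_7$.
\end{itemize}
No rescaling is needed for skew-symmetric matrices.
Call a matrix in this list \newword{closed} if it is of type $X_7$, or comes from a surface or orbifold with no boundary and exactly one puncture.
Felikson and Tumarkin \cite{FeT} classified the coefficient rows having a finite orbit under mutation.
For a closed matrix, the only such row is $\0$.

\begin{theorem}\label{tame}
An irreducible tame matrix has a positive $\ZZ$-basis, and it is dense unless it is closed.
\end{theorem}

\begin{proof}
We argue by induction on rank, first for skew-symmetric matrices and then for all matrices.
Let $B'$ be an irreducible block of a proper principal submatrix of some $B_t$.
Some row of $B_t$ outside $B'$ restricts to a nonzero coefficient row for $B'$, and this row has a finite orbit.
Thus $B'$ is not closed.
Density and positive bases pass to block-diagonal sums, so $B$ and its rescalings satisfy Hypothesis (H) by induction.
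(In the first induction we need this only for $B$.)

In finite and affine type, the basis is given by \cite[Theorem~10.12]{R1} and \cite[Theorem~4.1]{RS}, and density by \cite{Y3}.
In the other cases, Propositions~\ref{surf}, \ref{elliptic}, \ref{X6}, and~\ref{X7} below give the required density and show that the residual vectors lie on one ray.
Proposition~\ref{reduce} completes the proof.
\end{proof}

\section{Surfaces and orbifolds}

\begin{proposition}\label{surf}
Suppose $B$ is irreducible of rank at least $3$, comes from a surface or orbifold, and satisfies Hypothesis \textup{(H)}.
Then the residual vectors lie on one ray, and $B$ is dense unless it is closed.
\end{proposition}

\begin{proof}
The density statement is proved in \cite{Y1,Y2}.
After rescaling, shear coordinates are a bijection from integral laminations to $\ZZ^n$, and flips act on them by the mutation maps.
See \cite[Theorems~13.5, 13.6]{FoT} and \cite[Section~6]{FST3}.
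In every triangulation, the shear coordinates of a lamination are the sum of those of its curves.
Since $B$ has no zero row, this relation is $B$-coherent \cite[Proposition~4.11]{R1}.
Thus disjoint curves have compatible shear coordinates, and every curve in a residual lamination is residual.

The elementary lamination of a tagged arc is a positive multiple of a $\g$-vector or of a negative $\g$-vector.
By Lemma~\ref{not residual}, it is enough to show that every curve $\lambda$, with at most one exception, is equal to or disjoint from an elementary lamination.

Suppose $\lambda$ has an end on the boundary or spiraling into a puncture.
Then either $\lambda$ is elementary, or it cuts out a monogon containing one puncture or orbifold point.
In the latter case, we use the arc inside the monogon.

Otherwise $\lambda$ is closed or joins two orbifold points.
For each marked point $p$, draw a loop at $p$ that runs up to $\lambda$, follows the boundary of a thin neighborhood of $\lambda$ once around, and returns.
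This loop is disjoint from $\lambda$.
It is an arc, or cuts out a monogon containing an arc to a puncture or orbifold point, or is isotopic to a boundary segment.
We are done unless the last case occurs for every $p$.
If $\lambda$ joins two orbifold points, that would force the rank to be $2$.
If $\lambda$ is closed, it is then parallel to every boundary component, and there is at most one such curve.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{NTP}]
We may assume the surface is connected.
Every integer vector is the shear coordinate vector of a unique integral quasi-lamination \cite[Section~4]{R2}.
Thus each member of the positive basis given by Theorem~\ref{tame} comes from a single allowable curve.
We must show that every allowable curve $\lambda$ occurs.

Suppose the surface is not a once-punctured closed surface.
It then has the Curve Separation Property \cite[Theorem~6.1]{R2}: incompatible allowable curves have incompatible shear coordinates.
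The expansion of the shear coordinates of $\lambda$ therefore defines a quasi-lamination, which must be $\lambda$ itself.

On a once-punctured closed surface, the spiraling curves give vectors of type (a) in $\cS$.
A closed curve $\lambda$ is disjoint from some arc $k$.
Its $k$th shear coordinate is zero, and the others are its shear coordinates on the surface cut along $k$.
By the previous paragraph, $\lambda$ gives a vector of type (b).

The assertion about the Null Tangle Property now follows from \cite[Theorem~7.3]{R2}, in the form given in \cite{R4}.
\end{proof}

\section{The elliptic types}

Each of the seven elliptic types has, after rescaling, an unfolding $C$ of type $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$, or $E_8^{(1,1)}$ \cite{FST2}.
For skew-symmetric $B$ we take $C=B$.
Let $N$ be the rank of $C$.
The unfolding identifies $\RR^n$ with the vectors in $\RR^N$ that are constant on each block of indices.
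It identifies each mutation map for $B$ with the restriction of a mutation map for $C$.
In particular, each chamber for $B$ lies in a chamber for $C$, and its $\g$-vectors are sums of distinct $\g$-vectors of that chamber.
In this section, $E$ is the pairing for $C$, with all $d_i=1$.

There is a weighted projective line of tubular type whose exceptional sheaves $X$ correspond bijectively to the $\g$-vectors $\g(X)$ for $C$, with tilting sheaves corresponding to chambers \cite{BG,BKL}.
Write $\tau$ for the Auslander--Reiten translation, $p$ for the least common multiple of the weights, and $\sigma X=(\operatorname{rank}X,\deg X)\in\ZZ^2\setminus\{\0\}$.
The slope of $X$ is the slope of $\sigma X$, and $\tau$ preserves it.
We use the following facts \cite{BG,BKL,GL,LM}.
\begin{enumerate}[(T1)]
\item At the vertex of a tilting sheaf $\bigoplus T_j$, we have $\g(T_j)=\e_j$, and $-\e_j$ is the $\g$-vector of $\tau^{\pm1}T_j$, the sign depending on conventions.
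\item $E(\g(X),\g(Y))=\dim\Ext^1(X,Y)+\dim\Ext^1(Y,X)$.
(At a vertex where $\g(X)=\e_j$, the left side is the degree in $y_j$ of the $F$-polynomial of $Y$.
That degree is the dimension of $\Ext^1$ in the cluster category \cite{FK}.)
\item $\Hom(X,Y)=0$ if $X$ has larger slope than $Y$, and $\Ext^1(X,Y)$ is dual to $\Hom(Y,\tau X)$.
The exceptional sheaves of each slope $q\in\QQ\cup\{\infty\}$ lie in finitely many tubes of rank at most $p$, and some $N-2$ of them are summands of a tilting sheaf.
\item The summands of a tilting sheaf are a basis of the Grothendieck group.
The Euler form is nondegenerate, its symmetrization is positive semidefinite, and $\sum_{j=0}^{p-1}\br{\tau^jX,Y}=\det(\sigma X,\sigma Y)$.
\end{enumerate}

For exceptional $X$ and $Y$, the difference $\br{\tau X,Y}-\br{X,Y}=\br{\tau X,Y}+\br{Y,\tau X}$ has absolute value at most $2$, by the Cauchy--Schwarz inequality.
If $X$ has the larger slope, then $E(\g(X),\g(Y))=-\br{X,Y}$.
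If the slopes are equal, then $E(\g(X),\g(Y))$ is bounded.
Hence, with a uniformly bounded error,
\begin{equation}\label{det}
E(\g(X),\g(Y))=\tfrac1p\,|\det(\sigma X,\sigma Y)|+O(1).
\end{equation}
At a vertex where $\g(X)=-\e_j$, we have $E(\g(X),\cdot)=e(\g(X),\cdot)$.
By Proposition~\ref{F}, this function is continuous, piecewise linear with finitely many rational pieces, and linear on each chamber.

Let $Z'\subseteq\RR^N$ be the set of all limits of the form described in Lemma~\ref{Z}(1), using chambers for $C$.

\begin{lemma}\label{planes}
For each nonzero $\a\in Z'$, there is a nonzero $\theta\in\RR^2$ such that
\[E(\g(X),\a)=|\det(\sigma X,\theta)|\qquad\text{for all exceptional }X.\]
If $\theta$ has slope $q\in\QQ\cup\{\infty\}$, then at a vertex $t_q$ depending only on $q$, the vector $\a$ is compatible with $\pm\e_j$ for a fixed set of $N-2$ indices $j$.
The set $Z'$ lies in a finite union of $2$-dimensional subspaces.
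\end{lemma}

\begin{proof}
Write $\a=\lim_m\sum_j\alpha_j^{(m)}\g(Y_j^{(m)})$.
Since $\a\ne\0$, some $\sigma Y_j^{(m)}$ is unbounded.
By \eqref{det}, the determinants $\det(\sigma Y_i^{(m)},\sigma Y_j^{(m)})$ are bounded.
Along a subsequence, therefore, all of the lines $\RR\sigma Y_j^{(m)}$ converge to a single line $\ell$.
Again by \eqref{det},
\[E(\g(X),\a)=\lim_m\tfrac1p\sum_j\alpha_j^{(m)}|\det(\sigma X,\sigma Y_j^{(m)})|.\]
Taking one $X$ with $\sigma X\notin\ell$ shows that $\sum_j\alpha_j^{(m)}\|\sigma Y_j^{(m)}\|$ converges.
This gives the formula, with $\theta\in\ell$.
If $\theta$ were zero, then $\a$ would be compatible with every $\pm\e_j$, and hence zero.
The second assertion follows from (T1) and (T3).

If $\ell$ has slope $\infty$, then $\a^{t_\infty}$ lies in a fixed coordinate plane, whose preimage lies in finitely many planes.
For finite slopes, fix two tilting bundles whose slopes span disjoint closed intervals.
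The slope of $\ell$ lies outside the interval of one of them, say $T=\bigoplus T_i$.
For large $m$, the slopes of all $Y_j^{(m)}$ are on the same side of that interval.
The matrix with entries $E(\g(T_i),\g(Y_j^{(m)}))$ is then $[-\br{T_i,Y_j^{(m)}}]$ or $[-\br{Y_j^{(m)},T_i}]$, so it is invertible.
Thus on the $m$th chamber, the map $(E(\g(T_i),\cdot))_i$ agrees with one of finitely many invertible linear maps.
For one of these maps $L$, we get $L\a=\pm(\det(\sigma T_i,\theta))_i$.
Vectors of this form make up a fixed plane.
\end{proof}

\begin{proposition}\label{elliptic}
Suppose $B$ is of elliptic type and satisfies Hypothesis \textup{(H)}.
If $B\ne C$, suppose also that $C$ is dense.
Then $B$ is dense and has no nonzero residual vector.
\end{proposition}

The extra assumption is supplied by the first induction in Theorem~\ref{tame}.
For $B=C$, density is also known from \cite{PY}.

\begin{proof}
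We have $Z\subseteq Z'$, so $Z$ lies in a finite union $V$ of subspaces of $\RR^n$ of dimension at most $2$.
Since $n\ge4$, the complement of $V$ is connected.
By Lemma~\ref{Z}(2) it lies in $U$, so $B$ is dense.

A nonzero residual vector $\a$ therefore lies in $Z$.
The numbers $E(\g(X),\a)$ are rational, so $\theta$ is a rational vector, with slope $q$ say.
If $B=C$, then Lemma~\ref{planes} contradicts Lemma~\ref{not residual}.

If $B\neq C$, let $K=\{\w\in\RR^N:E(\w,\a)=0\}$.
By Proposition~\ref{dense}, this is a convex cone at every vertex for $C$.
It has empty interior.
Otherwise $\a$ would be compatible with an interior point of a chamber, and all summands of the corresponding tilting sheaf would have slope $q$.
At $t_q$, the cone $K$ contains $\a$ and $N-2$ coordinate axes on which $\a$ has zero entries.
Hence it contains an $(N-1)$-dimensional ball around $\a$.
Since mutation maps are homeomorphisms, invariance of domain shows that, at the initial vertex, $K$ spans a hyperplane and contains a neighborhood of $\a$ in that hyperplane.

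Thus $K\cap\RR^n$ has dimension at least $n-1\ge3$, so it contains a vector $\w\notin V$.
Then $\w\in U$, so $\w-\varepsilon\g$ is compatible with $\g$ for some $\g$-vector $\g$ for $B$ and some $\varepsilon>0$.
Whenever $g_j^t\neq0$, the entry $w_j^t$ has the same strict sign.
Since $\a$ is compatible with $\w$, it is compatible with $\g$.
This contradicts Lemma~\ref{not residual}.
\end{proof}

\section{The types $X_6$ and $X_7$}

We treat both types by computing in type $X_7$, drawing $b_{ij}$ arrows $i\to j$ when $b_{ij}>0$.
The mutation class consists of two quivers \cite{DO}, each with a center $0$ and vertices $P_i,Q_i$ for $i=1,2,3$.
The \newword{flower} has arrows $0\to P_i\rightrightarrows Q_i\to0$.
The \newword{wheel} has arrows $P_i\to0\to Q_i$, $P_i\to Q_i$, and $Q_i\to P_j$ for $i\ne j$.
Mutation at the center exchanges the two quivers, and every other mutation preserves the shape.
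Deleting a vertex other than the center from the flower gives type $X_6$.

In a flower, write $z$, $x_i$, $y_i$ for the entries of a vector at $0$, $P_i$, $Q_i$.
Define $\kappa=2z+\sum_i(x_i+y_i)$ in a flower, and let $\kappa$ be the sum of all entries in a wheel.
The mutation rule shows that $\kappa$ is invariant.
(Each outer vertex of a wheel has two incoming and two outgoing arrows.)
Thus $\kappa$ is $1$ or $2$ on $\g$-vectors, and $-1$ or $-2$ on negative $\g$-vectors.

Mutating a flower at $P_i$ and exchanging the names $P_i$ and $Q_i$ is called \newword{twisting} the $i$th pair.
Its inverse is given by mutation at $Q_i$.
Twisting leaves the other two pairs alone and sends $(x_i,y_i)$ to $(y_i+2[x_i]_+,-x_i)$.
It preserves
\[s_i=\max(|x_i+y_i|,\;y_i-x_i).\]
These numbers are modeled on Dehn--Thurston coordinates, as suggested by the connection between $X_7$ and the surface of genus $2$ in \cite{ChS}.
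Write $S=s_1+s_2+s_3$.

If $s_i=0$, then the pair is $(c,-c)$ with $c\ge0$.
If $s_i>0$, then twisting in one direction or the other brings the pair to each of the following positions:
\begin{itemize}
\item \newword{lower}, where $x_i+y_i=-s_i$;
\item \newword{middle}, where $(x_i,y_i)=(-\xi_i,\xi_i')$ with $\xi_i,\xi_i'\ge0$ and $\xi_i+\xi_i'=s_i$;
\item \newword{upper}, where $x_i\ge0$ and $x_i+y_i=s_i$.
\end{itemize}
A twist sends $(-s_i,0)$ to $(0,s_i)$.
Thus in the middle position we can arrange $\xi_i>0$, and we can also arrange $\xi_i'>0$.

\begin{lemma}\label{move}
Suppose $\kappa=0$, pair $i$ is in upper position, and the other pairs $j$ and $l$ are in middle position.
Mutating at $0$, $P_i$, $Q_i$, in that order, gives a flower whose three numbers $s$ are
\[s_i,\qquad\max(|\xi_j-\xi_l'|,\;s_i-\xi_j'-\xi_l),\qquad\max(|\xi_j'-\xi_l|,\;s_i-\xi_j-\xi_l').\]
In particular, $S$ strictly decreases if $s_i<s_j+s_l$ and $\xi_j\xi_l'+\xi_j'\xi_l>0$.
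\end{lemma}

\begin{proof}
The new flower has center $Q_i$ and pairs $(0,P_i)$, $(Q_j,P_l)$, $(Q_l,P_j)$.
The entries at the three mutated vertices, at the moments when they are mutated, are $z$, $x_i+[z]_+\ge0$, and $w=z+s_i$.
The first new pair has entries
\[\bigl(x_i+[-z]_+-[-w]_+,\;-x_i-[z]_++[w]_+\bigr),\]
so it is in upper position with sum $s_i$.
The other two are $(y_j-M_-,x_l+M_+)$ and $(y_l-M_-,x_j+M_+)$, where $M_\pm=[\pm z]_++[\pm w]_+$.

Put $\Sigma=x_j+y_j+x_l+y_l$.
Since $\kappa=0$, we have $M_+-M_-=-\Sigma$ and $M_++M_-=\max(|\Sigma|,s_i)$.
Thus the second new pair has
\[s=\max\bigl(|\xi_j-\xi_l'|,\;\max(|\Sigma|,s_i)-\xi_j'-\xi_l\bigr).\]
The term $|\Sigma|$ can be dropped, because $|\Sigma|\le|\xi_j-\xi_l'|+\xi_j'+\xi_l$.
The third pair is symmetric.

If $s_i<s_j+s_l$, then the last two numbers are at most $\xi_j+\xi_l'$ and $\xi_j'+\xi_l$.
The first bound is strict when $\xi_j\xi_l'>0$, and the second is strict when $\xi_j'\xi_l>0$.
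\end{proof}

Deleting the center of a flower leaves the pairs as separate blocks.
The vector $(1,-1)$ belongs to the positive basis for such a block and is not a $\g$-vector \cite[Proposition~9.8]{R1}.
Thus for a residual vector, in either type, a pair with $s_i=0$ is $(0,0)$.
(In type $X_6$, this applies to the two undeleted pairs.)

\begin{proposition}\label{X6}
If $B$ is of type $X_6$ and satisfies Hypothesis \textup{(H)}, then $B$ is dense and its residual vectors lie on one ray.
\end{proposition}

\begin{proof}
Realize $B$ by deleting a vertex $k\ne0$ from a flower, and let $I$ be the set of remaining indices.
Since $B$ has a maximal green sequence \cite{Mills}, $-O$ is a chamber for $B$.
A $\g$-vector $\g$ for $B$ is therefore the restriction of a $\g$-vector $\g_+$ for $X_7$ lying in a chamber with $\e_k$.
It is also the restriction of a negative $\g$-vector $\g_-$ lying in a negative chamber with $-\e_k$.
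Since $\kappa(\e_k)=1$, we have $\g_+-\g_-=c\,\e_k$ with $c\le4$.
At every $I$-vertex, the $k$th entry of $\g_+$ is nonnegative and that of $\g_-$ is nonpositive.
Hence the $k$th entry of $\g_+$ is between $0$ and $4$.

Now take $\a\in Z$, and lift the approximations of Lemma~\ref{Z}(1) by $\g\mapsto\g_+$.
The lifts converge to $(\a,0)$.
Thus $\kappa(\a,0)=0$, and the $k$th entry of $(\a,0)$ is zero at every $I$-vertex.
In particular, $Z$ lies in the hyperplane $\kappa(\a,0)=0$.
The chambers $O$ and $-O$ are on opposite sides of this hyperplane, so $B$ is dense by Lemma~\ref{Z}(2).

Let $\a$ be residual, so that $\a\in Z$.
Among the flowers at $I$-vertices, choose one minimizing $S$ for $(\a,0)$.
The vertex $k$ is not the center, because $\kappa(\e_k)=1$.
Say it is in pair $1$.

Suppose $k=P_1$, and twist pairs $2$ and $3$ to lower position.
Mutation at $0$ keeps $x_1=0$, so $z\le0$.
Then $\kappa=0$ gives $y_1\ge s_2+s_3$.
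If $k=Q_1$, then using upper positions gives $z\ge0$ and $-x_1\ge s_2+s_3$.
In both cases, pair $1$ is in middle position and $s_1\ge s_2+s_3$.

Number the other pairs so that $s_2\le s_3$.
If $s_3>0$, then $s_1>0$ and $s_2<s_1+s_3$.
We can put pair $2$ in upper position and choose a middle position for pair $3$ with $\xi_1\xi_3'+\xi_1'\xi_3>0$.
Lemma~\ref{move} with $i=2$ then decreases $S$ without mutating at $k$, which is a contradiction.

Thus pairs $2$ and $3$ are zero.
It follows that $(\a,0)$ is $\frac{s_1}2(2\e_{Q_1}-\e_0)$ if $k=P_1$, and $\frac{s_1}2(\e_0-2\e_{P_1})$ if $k=Q_1$.
This is $\frac{s_1}2$ times row $k$ of the flower.
Returning to the initial vertex, we see that $\a$ is a nonnegative multiple of the fixed vector $\r=(b_{kj}:j\in I)$.
\end{proof}

\begin{proposition}\label{X7}
If $B$ is of type $X_7$ and satisfies Hypothesis \textup{(H)}, then it has no nonzero residual vector.
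\end{proposition}

\begin{proof}
By Lemma~\ref{Z}(1), $\kappa$ vanishes on $Z$.
By Lemma~\ref{Z}(2), every vector with $\kappa>0$ lies in $U$.
Together with the antipodal symmetry, this shows that a residual vector $\a$ has $\kappa(\a)=0$.

Choose a flower minimizing $S$, numbered so that $s_1\le s_2\le s_3$.
If $s_2>0$, then Lemma~\ref{move} with $i=1$ decreases $S$.
Thus $s_1=s_2=0$ in every minimizing flower, and pairs $1$ and $2$ are zero.

Put pair $3$ in middle position.
Lemma~\ref{move} with $i=1$ gives a flower with numbers $0$, $\xi_3'$, $\xi_3$.
This flower is also minimizing, so $\xi_3\xi_3'=0$.
As in the previous proof, $\a$ is then a nonnegative multiple of row $k$, for $k=P_3$ or $k=Q_3$.
Since $\bar e(\r,\r)=0$, we have $h(\a)=0$, so $\a$ is compatible with $\e_k$.
By Lemma~\ref{not residual}, $\a=\0$.
\end{proof}

\section{Matrices that are not tame}\label{wild sec}

Theorem~\ref{tame} shows that (iii) implies (i) in Theorem~\ref{main}, and clearing denominators shows that (i) implies (ii).
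The following proposition supplies the remaining implication.
Its case of rank $2$ is \cite[Proposition~9.9]{R1}.

\begin{proposition}
If $B$ is not tame, then $B$ has no positive $\QQ$-basis.
\end{proposition}

\begin{proof}
We may assume $b_{12}b_{21}\le-5$.
Take $I=\{1,2\}$, and for $j\notin I$ put $\r_j=(b_{j1},b_{j2})$.
By \cite[Section~9]{R1}, the negative quadrant is a chamber for $\bar B$, and the complement of $\bar\G$ is $C_\infty\setminus\{\0\}$.
Here $C_\infty$ is a $2$-dimensional $\bar B$-cone whose extreme rays, spanned by $\v_+$ and $\v_-$, are irrational.

By \eqref{bound}, there is a constant $L$ such that $d_j\bar e(\r_j,\bar\w)\le L\|\bar\w\|$ for all $\bar\w\in\bar\G$ and $j\notin I$.
Let $W$ be the set of vectors $\w$ with $\bar\w\in\bar\G$ and $w_j\le-L\|\bar\w\|$ for all $j\notin I$.
Given $\w\in W$, choose an $I$-vertex $t$ with $\bar\w^t\le\0$.
By \eqref{restrict}, $w_j^t\le w_j+d_j\bar e(\r_j,\bar\w)\le0$ for $j\notin I$, so $\w^t\in-O$.
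Proposition~\ref{F} now gives
\[e(\a,\w)=\bar e(\bar\a,\bar\w)\qquad\text{for all }\a\in\RR^n\text{ and }\w\in W.\]

Let $\g$ be a $\g$-vector for $B$.
The enough $\g$-pairs property of Cao and Li \cite{CL} implies that $\bar\g\in\bar\G$.
By Proposition~\ref{F}, $\bar e(\bar\g,\cdot)$ has finitely many rational domains of linearity and is linear on $C_\infty$.
The boundary of $C_\infty$ is irrational, so $\bar e(\bar\g,\cdot)$ agrees with a linear function $\ell$ on a neighborhood of $C_\infty\setminus\{\0\}$.

The sublinear function $e(\g,\w)$ thus agrees with $\ell(\bar\w)$ on a nonempty open set.
Hence $e(\g,\w)\ge\ell(\bar\w)$ everywhere, with equality on a closed convex cone.
This cone contains the vectors
\[\bigl(\v_\pm,-L\|\v_\pm\|,\ldots,-L\|\v_\pm\|\bigr)\qquad\text{and}\qquad-\e_j\quad(j\notin I).\]
These vectors span a full-dimensional cone $K$ that does not depend on $\g$.
By (F2), every $\eta_t$ is linear on $K$.

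No entry of $\eta_t$ can take both signs on $K$.
If row $j$ of $B_t$ is nonzero, a sign change in entry $j$ would make the next mutation map in direction $j$ nonlinear on $K$.
If row $j$ is zero, then $j\notin I$ and the entry is $\pm w_j$.
Thus $K$ lies in a $B$-cone $K'$.
The restriction of $K'$ to $I$ is pairwise compatible and contains $C_\infty$, so it equals $C_\infty$.

Suppose $B$ has a positive $\QQ$-basis.
By \cite[Propositions~6.4, 6.7]{R1}, the basis vectors in $K'$ are linearly independent, and their nonnegative span contains $K'\cap\QQ^n$.
Since $K'$ is full-dimensional, it is then a rational polyhedral cone.
So is its restriction $C_\infty$, which is a contradiction.
\end{proof}

\end{document}
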